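# Uniqueness, Markov property and mixing for the N/V-limit of Langevin dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conrad and Grothaus constructed infinite-particle Langevin dynamics as accumulation points of periodic $N$-particle dynamics. They left open whether the generator is essentially m-dissipative, whether the limit is Markov, and whether it is determined by its initial law. We answer all three questions affirmatively for their whole class of potentials, in every dimension and at every temperature and density. We also construct the dynamics for every tempered Gibbs measure and show that it is mixing exactly when that measure is tail trivial. The potential may be singular, partly attractive and of infinite range, and the force need not be continuous.

## 1. Setting and results

Fix $d\ge1$ and $\beta,\kappa>0$, and put $\nu=\kappa/\beta$. We study
$$dx^i=v^i\,dt,\qquad dv^i=\sqrt{2\nu}\,dw^i-\kappa v^i\,dt-\sum_{j\ne i}\nabla\phi(x^i-x^j)\,dt,\qquad i\in\mathbb N .$$

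Let $\Gamma$ be the set of configurations of particles $z=(x,v)\in\mathbb R^{2d}$ whose positions are distinct and locally finite. It is Polish in the topology generated by $\langle f,\gamma\rangle=\sum_{z\in\gamma}f(z)$, for $f$ bounded and continuous with spatially bounded support [CG, §2].

Let $\mathcal C$ be the algebra of functions $g(\langle f_1,\gamma\rangle,\dots,\langle f_m,\gamma\rangle)$, where $g$ and the $f_i$ are $C_b^\infty$ and the $f_i$ have spatially bounded support. The generator is
$$LF(\gamma)=\sum_{z=(x,v)\in\gamma}\Big(\nu\Delta_v-\kappa v\cdot\nabla_v+v\cdot\nabla_x-\sum_{y\in\gamma\setminus z}\nabla\phi(x-y)\cdot\nabla_v\Big)F(\gamma).\tag{1}$$
Here and below, $y\in\gamma$ runs over positions. A *martingale solution* is a law on $C([0,\infty),\Gamma)$ under which $F(\gamma_t)-\int_0^tLF(\gamma_s)\,ds$ is a martingale for every $F\in\mathcal C$.

We assume throughout:

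**(A1)** $\phi:\mathbb R^d\setminus\{0\}\to\mathbb R$ is even and locally Lipschitz, $|x|^d\phi(x)\to\infty$ as $x\to0$, and $\phi(x)=O(|x|^{-d-\varepsilon_0})$ at infinity for some $\varepsilon_0>0$.

**(A2)** $\sum_{b\in\mathbb Z^d}\big(\int_{Q_b}|\nabla\phi|^2e^{-\beta\phi}dx\big)^{1/2}<\infty$, where $Q_b=b+[0,1)^d$.

The Lennard-Jones potential in $d=3$ is an example.

### Previous results

Let $\lambda_j\uparrow\infty$ and $N_j/(2\lambda_j)^d\to\rho<\infty$. Let $P_j$ be the law of the stationary $N_j$-particle dynamics on the torus $(-\lambda_j,\lambda_j]^d$, extended periodically to $\mathbb R^d$.

**Theorem A** ([CG, Theorems 4.13, 4.17, 5.1]). *Assume (A1). Assume also that $\nabla\phi$ is bounded away from the origin, lies in $L^1\cap L^3(e^{-\beta\phi}dx)$, and has a radially decreasing integrable majorant near infinity. Then $(P_j)$ is tight and every accumulation point is a stationary martingale solution. If $\lambda_j=j+\frac12$ and $\rho>0$, its initial law is a tempered Gibbs measure of density $\rho$.*

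These hypotheses imply (A2). The introduction of [CG] identifies essential m-dissipativity of $L$ in $L^2$ as the missing ingredient for convergence and for the Markov property.

Earlier constructions require a locally Lipschitz force and either $d=2$ [Fr] or a positive $C^2$ potential of finite range [OT]. Essential m-dissipativity is known for finitely many particles [CG2, NG] and for certain Langevin equations on Hilbert spaces [EG]. For the reversible overdamped system there are uniqueness results with potentials smooth off the origin (see [KOT]) and ergodicity results [AKR]. To my knowledge, Theorem A has remained the best result for the present system in this generality.

### New results

Let $\sigma(dz)=(\beta/2\pi)^{d/2}e^{-\beta|v|^2/2}dx\,dv$ and $W(x|\gamma)=\sum_{y\in\gamma}\phi(x-y)$. The symbol $\sum^{\ne}$ denotes summation over ordered tuples of distinct particles of $\gamma$.

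A probability measure $\mu$ on $\Gamma$, with expectation $\mathbb E$, is *admissible* if there are $\xi,\zeta<\infty$ such that, for all $k$, all measurable $G,\Psi\ge0$ and all $F\in\mathcal C$,
$$\mathbb E\sum\nolimits^{\ne}G(x_1,\dots,x_k)\le\xi^k\int G\,dx,\tag{R}$$
$$\mathbb E\sum_{z\in\gamma}\Psi(z,\gamma\setminus z)\le\zeta\int\mathbb E\big[\Psi(z,\gamma)e^{-\beta W(x|\gamma)}\big]\sigma(dz),\tag{G}$$
$$\mathbb E\,LF=0.\tag{I}$$
By (R), the series $W$ converges almost surely. Lemma 3 shows that (R) and (G) imply $L\mathcal C\subset L^2(\mu)$.

Tempered grand canonical Gibbs measures of activity $\zeta>0$, with independent Maxwellian velocities, satisfy (R) by [Ru70, §5]. They satisfy (G) with equality by [NZ].

**Theorem 1.** *Let $\mu$ be admissible.*

*(a) The operator $(L,\mathcal C)$ is essentially m-dissipative in $L^2(\mu)$. Its closure $\bar L$ generates a Markov semigroup $(T_t)$ preserving $\mu$.*

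*(b) For every probability density $p\in L^2(\mu)$ there is exactly one martingale solution with initial law $p\mu$ whose time marginals have $\mu$-densities locally bounded in $L^2(\mu)$. It is a Markov process with semigroup $(T_t)$.*

Write $P_\mu$ for the solution with $p=1$.

**Theorem 2.** *Under the hypotheses of Theorem A, every accumulation point of $(P_j)$ has an admissible initial law $\mu$ and equals $P_\mu$. In particular it is Markov, and a subsequence of $(P_j)$ converges if and only if its initial laws converge. If $\lambda_j=j+\frac12$ and $\rho>0$ is small enough, the whole sequence converges.*

**Theorem 3.** *Every tempered Gibbs measure $\mu$ is admissible. If $\mathcal T$ is the spatial tail $\sigma$-field, then $T_tf\to\mathbb E[f|\mathcal T]$ weakly in $L^2(\mu)$ as $t\to\infty$. Hence ergodicity of $P_\mu$, mixing of $P_\mu$ and tail triviality of $\mu$ are equivalent.*

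Uniqueness is meant in law, within the stated class. We make no claim about pathwise uniqueness.

### Method

We estimate a BBGKY hierarchy in $L^2$ norms weighted by the $k$-particle energy, and use the velocity dissipation to absorb one derivative. This idea is due to Bresch, Jabin and Soler [BJS], following Lacker [La]. In [BJS] it is applied to mean-field systems on a torus with $\phi\ge0$.

With attraction, adding a particle near a cluster of $n$ particles can cost a factor $e^{cn}$, and the estimate fails. We therefore modify the hierarchy by forbidding unobserved particles in a *halo* around dense clusters. When the halo grows, the particles in its new part are revealed by an exploration. Superstability controls the cost of this exploration (Lemma 6).

## 2. Static estimates

In Sections 2–5, $\mu$ is admissible. Write $N_\Lambda$ for the number of particles in $\Lambda\subset\mathbb R^d$. Put $U(x)=\sum_{i<j}\phi(x_i-x_j)$ and $\pi_k=e^{-\beta U}\sigma^{\otimes k}$, with $\pi_0$ a unit mass.

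From (R), and by iterating (G), we get for $h,\Psi\ge0$
$$\mathbb E\,e^{\sum_{y\in\gamma}h(y)}\le\exp\Big(\xi\int(e^h-1)\,dx\Big),\tag{2}$$
$$\mathbb E\sum\nolimits^{\ne}\Psi(\mathbf z,\gamma\setminus\mathbf z)\le\zeta^k\int\mathbb E\big[\Psi(\mathbf z,\gamma)e^{-\beta\sum_iW(x_i|\gamma)}\big]\pi_k(d\mathbf z),\tag{3}$$
where $\mathbf z=(z_1,\dots,z_k)$.

Let $B_b=b+(-1,1)^d$ and
$$\psi(b)=\mathbf 1_{b=0}+\sup\{\phi^-(x-y):x\in B_b,\ y\in B_0,\ x\neq y\}.$$
Then $\psi$ is even, $\|\psi\|:=\sum_b\psi(b)<\infty$, and $\phi(x-y)\ge-\psi(b-c)$ for $x\in B_b$, $y\in B_c$.

An *occupation vector* is a finitely supported map $n:\mathbb Z^d\to\mathbb N_0$. Write $n=\sum_{i=1}^k\delta_{a_i}$, $|n|=k$, $n!=\prod_bn_b!$, and
$$\Omega_n=\{\mathbf z:x_i\in B_{a_i}\text{ for all }i\}.$$
The order of the $a_i$ never matters, by permutation symmetry.

The first lemma is the classical superstability argument (cf. [Ru70]). We need the constant $A$ to be arbitrarily large.

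**Lemma 1.** *For every $A>0$ there is $B\geq0$ such that $U\ge A\sum_bn_b^2-B|n|$ on $\Omega_n$, for all $n$.*

*Proof.* Cut each $B_b$ into $m^d$ equal cubes. Two points in one small cube interact with energy at least $\phi_m$, where $\phi_m/m^d\to\infty$. Among the $n_b$ points assigned to $b$, at least $\frac12(n_b^2/m^d-n_b)$ pairs share a small cube. The negative interactions sum to at least $-\frac12\|\psi\|\sum_bn_b^2$. Take $m$ large. ∎

**Lemma 2.** *For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all summable $h:\mathbb Z^d\to[0,\infty)$,*
$$\log\mathbb E\,e^{\sum_bh_bN_{Q_b}}\le\|h\|_1\big(C_\varepsilon+\varepsilon\|h\|_\infty\big).$$

*Proof.* Write $N_b=N_{Q_b}$. Let $\mathbb E_h$ be the expectation tilted by $e^{\sum h_bN_b}$, and let $m(h)=\sup_b\mathbb E_hN_b$. This is finite by (2) and Cauchy–Schwarz. By (G),
$$\mathbb E_h\sum_{z\in\gamma,\ x\in Q_b}e^{\beta W(x|\gamma\setminus z)}\le\zeta e^{h_b}.$$

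If $N_b\ge1$, Lemma 1 shows that the average of $W(x|\gamma\setminus z)$ over these particles is at least $2AN_b-2B-(\psi*N)(b)$. If $N_b=0$, the last expression is nonpositive. Hence
$$\mathbb E_h\exp\beta\big(2AN_b-2B-(\psi*N)(b)\big)\le1+\zeta e^{h_b}.$$
Jensen's inequality and a supremum over $b$ give
$$\beta(2A-\|\psi\|)\,m(h)\le2\beta B+\log(1+\zeta)+\|h\|_\infty .$$
Take $A$ large and use $\frac{d}{ds}\log\mathbb E\,e^{s\sum h_bN_b}\le\|h\|_1\,m(sh)$ for $0\le s\le1$. ∎

For a function $G$ of $k\ge0$ particles and $q:\mathbb R^d\to[0,1]$ with $1-q\in C_c^\infty$, define
$$S^qG(\gamma)=\sum\nolimits^{\ne}G(\mathbf z)\prod_{y\in\gamma\setminus\mathbf z}q(y).$$
We write $|\nabla_vF|^2$ for the sum over all particles of the squared velocity gradients.

**Lemma 3.** *(a) For every cube $\Lambda$ and $C\ge1$, the following function is in $L^2(\mu)$:*
$$C^{N_\Lambda}\sum_{z\in\gamma,\ x\in\Lambda}\Big(1+|v|^2+\sum_{y\in\gamma\setminus z}|\nabla\phi(x-y)|\Big).$$

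*(b) Let $G$ be a $C_c^\infty$ function of $\mathbf z$, or a $C_c^\infty$ function of the positions alone. Let $F=S^qG$, with $LF$ given by (1). There are $F_m\in\mathcal C$ with $F_m\to F$ and $LF_m\to LF$ in $L^2(\mu)$, and $|\nabla_vF_m|\to|\nabla_vF|$ in $L^4(\mu)$.*

*Proof.* (a) The terms $1+|v|^2$ are handled by (G) and (2). The square of the force contribution from $y\in Q_b$ is at most
$$C^{2N_\Lambda}N_\Lambda N_{Q_b}\sum\nolimits^{\ne}_{x\in\Lambda,\ y\in Q_b}|\nabla\phi(x-y)|^2.$$
By (3) and (2), its expectation is at most $C'\int_\Lambda\int_{Q_b}(|\nabla\phi|^2e^{-\beta\phi})(x-y)\,dy\,dx$, with $C'$ independent of $b$. The square roots of these bounds are summable by (A2).

(b) Call a sequence *dominated* if its members depend only on the particles in a fixed cube $\Lambda$, and their values and one-particle derivatives of order at most two converge pointwise and are bounded by $C^{1+N_\Lambda}$. By (a), a dominated sequence converges in the three required senses. We use this three times.

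First, polynomials in the statistics $\langle f_i,\gamma\rangle$ are dominated limits of elements of $\mathcal C$, by truncation. They include $S^1(f_1\otimes\dots\otimes f_k)$, by inclusion–exclusion.

Second, $C^2$ approximation of $G$ by sums of tensor products yields $S^1(G\otimes(1-q)^{\otimes m})$.

Third, the partial sums of
$$S^qG=\sum_{m\ge0}\frac{(-1)^m}{m!}S^1\big(G\otimes(1-q)^{\otimes m}\big)$$
are dominated. ∎

Applying (I) to $F^2$ gives
$$(LF,F)=-\nu\,\mathbb E|\nabla_vF|^2,\qquad F\in\mathcal C.\tag{4}$$
Since $\mathcal C$ is dense, $L$ is a well-defined, dissipative and closable operator on $L^2(\mu)$.

## 3. Finitely many particles

Let $O_k\subset\mathbb R^{2dk}$ be the set where the positions are distinct. Put $H=U+|v|^2/2$ and
$$\mathcal A=v\cdot\nabla_x-\nabla U\cdot\nabla_v,\qquad L_k=\nu\Delta_v-\kappa v\cdot\nabla_v+\mathcal A.$$
Results like the next lemma appear in [CG2, NG]. We include a proof under our hypotheses. Norms and inner products are those of $L^2(\pi_k)$.

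**Lemma 4.** *For $\alpha>0$, the space $(\alpha-L_k)C_c^\infty(O_k)$ is dense in $L^2(\pi_k)$. If $G\in C_c^\infty(O_k)$ and $f=(\alpha-L_k)G$, then, with $C$ independent of $k$ and $\alpha$,*
$$\|G\|\le\frac{\|f\|}\alpha,\qquad\|\nabla_vG\|\le\frac{\|f\|}{\sqrt{\nu\alpha}},\qquad\big\||v|G\big\|\le C\big(\|\nabla_vG\|+\sqrt k\,\|G\|\big).$$

*Proof.* The inequalities follow from the two integrations by parts
$$(f,G)=\alpha\|G\|^2+\nu\|\nabla_vG\|^2,\qquad\beta\big\||v|G\big\|^2=dk\|G\|^2+2(G,v\cdot\nabla_vG).$$

Let $h$ be orthogonal to the range. A superscript $\epsilon$ will denote convolution, in $x$ only, with an even mollifier.

*Local regularity.* For $\eta\in C_c^\infty(O_k)$, the function $g=\eta he^{-\beta H}$ solves
$$v\cdot\nabla_xg-\nu\Delta_vg=g_0+\operatorname{div}_vg_1$$
with $g_0,g_1\in L^2(dx\,dv)$, because $\nabla U$ is locally bounded on $O_k$. The function $g^\epsilon$ solves the same equation with mollified data, and $v\cdot\nabla_xg^\epsilon\in L^2$. Ellipticity in $v$ gives $g^\epsilon\in H^1$. Testing with $g^\epsilon$ bounds $\nabla_vg^\epsilon$ in $L^2$ uniformly in $\epsilon$.

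Thus $\nabla_vh\in L^2_{\rm loc}(O_k)$, and for all $G\in H^1$ compactly supported in $O_k$,
$$\alpha(h,G)+\nu(\nabla_vh,\nabla_vG)=(h,\mathcal AG).$$

*Energy identity.* Let $\eta$ be Lipschitz with compact support in $O_k$. Take $w=\eta e^{-\beta H/2}h$ and $G=\eta e^{\beta H/2}w^\epsilon$. We have $\mathcal AH=0$. By antisymmetry, $\int w\,v\cdot\nabla_xw^\epsilon\,dx\,dv=0$. Also
$$\int w\,\nabla U\cdot\nabla_vw^\epsilon\,dx\,dv\to\tfrac12\int\nabla U\cdot\nabla_v(w^2)\,dx\,dv=0.$$
Letting $\epsilon\to0$ therefore gives
$$\alpha\|\eta h\|^2+\nu\|\nabla_v(\eta h)\|^2=\int h^2\big(\nu|\nabla_v\eta|^2+\eta\,\mathcal A\eta\big)\,d\pi_k .$$

Choose $\eta=\vartheta(H/m)\vartheta(|x|/m)$, where $\vartheta$ is smooth, equals $1$ on $(-\infty,1]$ and vanishes on $[2,\infty)$. The support of $\eta$ is compact in $O_k$, and $|v|=O(\sqrt m)$ on it. The right side is therefore $O(m^{-1/2})$, so $h=0$. ∎

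## 4. Essential m-dissipativity

### 4.1 Labels, halos and norms

Fix $0\le\theta\in C_c^\infty(B_0)$ whose translates $\theta_b=\theta(\cdot-b)$ satisfy $\sum_b\theta_b^2=1$. Then $\int\theta_b^2=1$. For $n=\sum_i\delta_{a_i}$ and finite $D\subset\mathbb Z^d$, put
$$\theta_n(\mathbf z)=\prod_i\theta_{a_i}(x_i),\qquad q_D=\sum_{c\notin D}\theta_c^2,\qquad S^D=S^{q_D}.$$

Given $\gamma$, label its particles independently, a particle at $x$ receiving label $b$ with probability $\theta_b(x)^2$. Then $S^D(\theta_n^2)(\gamma)/n!$ is the expected number of subsets of $\gamma$ that have label counts $n$ and whose complement has no label in $D$. We call this the *labelling formula*.

Let $K$ be a large constant, to be fixed by Lemmas 5 and 6. The *halo* of an occupation vector $M$ is
$$D(M)=\{b:(\psi*M)(b)>K\}.$$
It increases with $M$. Since $\psi$ is summable and $\psi(0)\ge1$,
$$|D(M)|\le\|\psi\|\,|M|/K,\qquad M_b\le K\quad\text{for }b\notin D(M).\tag{5}$$

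For $G\in L^2(\Omega_n,\pi_{|n|})$, extended by zero, define
$$I_{n,D}G=(n!)^{-1/2}S^D(\theta_nG).$$

**Lemma 5.** *Each $I_{n,D}$ is a bounded operator into $L^2(\mu)$. If $K$ is large enough, then $\|I_{n,D(M)}\|\le e^{K|n|/2}$ whenever $n\le M$.*

*Proof.* Let $k=|n|$, and let $V$ be the union of the at most $2^dk$ cubes $Q_b$ that meet $\bigcup_iB_{a_i}$. The labelling formula gives $S^D(\theta_n^2)/n!\le2^{N_V}$. By Cauchy–Schwarz, $(I_{n,D}G)^2\le2^{N_V}S^D(G^2)$. So (3) gives
$$\|I_{n,D}\|^2\le(2\zeta)^k\sup_{\mathbf z\in\Omega_n}\mathbb E\Big[2^{N_V}\prod_{y\in\gamma}q_D(y)e^{-\beta\sum_i\phi(x_i-y)}\Big].$$
For $y\in B_b$ we have $-\sum_i\phi(x_i-y)\le(\psi*n)(b)$. Hence the supremum is finite by (2).

Now let $D=D(M)$ and $n\le M$. If $q_D(y)>0$, then $y\in B_c$ for some $c\notin D$, so $-\sum_i\phi(x_i-y)\le K$. We may therefore apply Lemma 2 with
$$h_b=\beta\min\{K,(\psi*n)(b)\}+\mathbf 1_{Q_b\subset V}.$$
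It yields
$$\|I_{n,D}\|^2\le(2\zeta)^k\exp\Big(k(\beta\|\psi\|+2^d)\big(C_\varepsilon+\varepsilon(\beta K+1)\big)\Big).$$
Choose $\varepsilon$ with $\varepsilon\beta(\beta\|\psi\|+2^d)\le\frac12$, and then take $K$ large. ∎

For $u\in L^2(\mu)$ let $X(n,D)=\|I_{n,D}^*u\|$. This is the best constant in
$$|(u,S^D(\theta_nG))|\le\sqrt{n!}\;X(n,D)\,\|G\|_{L^2(\Omega_n,\pi_{|n|})}.\tag{6}$$
Put $\tau=K^2/(2\|\psi\|)$ and
$$[u]_r=\sup_{n\le M}X(n,D(M))\,e^{-r|M|+\tau|D(M)|}.$$
The supremum is over both $n$ and $M$. The quantity $[u]_r$ decreases in $r$. By (5), $\tau|D(M)|\le K|M|/2$, so Lemma 5 gives
$$[u]_K\le\|u\|.\tag{7}$$

### 4.2 The exploration

**Lemma 6.** *If $K$ is large enough, the following hold.*

*(a) The ranges of the operators $I_{n,D(M)}$ with $n\le M$ span a dense subspace of $L^2(\mu)$.*

*(b) For all $u$, all $r\in[K,2K]$, all $M$, all $c\in\mathbb Z^d$ and all $n\le M+\delta_c$,*
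$$X(n,D(M))\le e^{2K}\,[u]_r\,e^{r|M|-\tau|D(M)|}.$$

*Proof.* Suppose $n\le M'$ and $D\subset D(M')$. Let $Y_b$ be the number of particles with label $b$, and fix an enumeration of $\mathbb Z^d$. Run the following algorithm.

> Start with $D'=D$ and $\ell=0$. While $D'\ne D(M'+\ell)$, take the first $b\in D(M'+\ell)\setminus D'$, add it to $D'$, and set $\ell_b=Y_b$.

At every stage $D'\subset D(M'+\ell)$, and $\ell$ is supported in $D'\setminus D$. Let $\mathcal L$ be the set of possible terminal pairs $(D',\ell)$. If $p\ge0$ and $\sum_{m\ge0}p(m)\le1$, then
$$\sum_{(D',\ell)\in\mathcal L}\ \prod_{b\in D'\setminus D}p(\ell_b)\le1.\tag{8}$$
To see this, run the algorithm on independent inputs whose common probability mass function is at least $p$.

*Termination.* The cells read are distinct, and each is determined by the values read before it. By (R), the probability that the first $J$ values are $m_1,\dots,m_J$ is at most $\prod_i\xi^{m_i}/m_i!$. If $J$ cells are read, then (5) forces $KJ\le\|\psi\|(|M'|+\sum_im_i)$. The probability of reading at least $J$ cells is therefore at most
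$$\exp\big(|M'|-KJ/\|\psi\|+e\xi J\big).$$
For $K>e\xi\|\psi\|$, the algorithm terminates almost surely.

*Expansion.* Partition the event "no label lies in $D$" according to the terminal pair. The part belonging to $(D',\ell)$ is $\{Y_b=\ell_b\text{ for all }b\in D'\}$. By the labelling formula, for $\mu$-a.e. $\gamma$,
$$\prod_{y\in\gamma}q_D(y)=\sum_{\mathcal L}\frac1{\ell!}S^{D'}(\theta_\ell^2)(\gamma).$$
By (3), this almost surely remains true after any $|n|$ particles are removed from $\gamma$. Hence
$$S^D(\theta_nG)=\sum_{\mathcal L}\frac1{\ell!}\,S^{D'}\big(\theta_{n+\ell}\cdot(G\otimes\theta_\ell)\big).\tag{9}$$
For $G\ge0$ all terms are nonnegative, so the series converges in $L^2(\mu)$. By linearity it does so for every $G$. In each term, $n+\ell\le M'+\ell$ and $D'=D(M'+\ell)$.

*Proof of (a).* Take $D=\emptyset$ and $M'=n$ in (9). By the partition of unity, the closed span contains $S^1G$ for every bounded $G$ with spatially bounded support. By (2), it then contains
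$$e^{-\langle f,\gamma\rangle}=\sum_k\frac1{k!}S^1\big((e^{-f}-1)^{\otimes k}\big)(\gamma)$$
for every $f\ge0$ with spatially bounded support. These functions are total.

*Proof of (b).* Take $D=D(M)$ and $M'=M+\delta_c$, and put $K'=K+\|\psi\|$. For $b\notin D$ we have $n_b\le(\psi*n)(b)\le K'$. Therefore
$$\frac{(n+\ell)!}{n!\,\ell!}\le\prod_b(n_b+1)^{\ell_b}\le(K'+1)^{|\ell|}.$$

Use Lemma 1 with $A=4\|\psi\|(\beta+3)^2/\beta$; neither $A$ nor $B$ depends on $K$. Each of the $|\ell|$ new particles has total interaction at least $-K'$ with the $|n|$ old ones. So
$$\|G\otimes\theta_\ell\|^2\le\|G\|^2\exp\Big(-\beta A\sum_b\ell_b^2+\beta(B+K')|\ell|\Big).$$
By the definition of $[u]_r$,
$$X(n+\ell,D')\le[u]_r\exp\big(r(|M|+1+|\ell|)-\tau|D|-\tau|D'\setminus D|\big).$$

For large $K$ we have $2K+\frac\beta2(B+K')+\frac12\log(K'+1)\le(\beta+3)K$. Pair (9) with $u$, apply (6) to each term, and insert the last three displays. This gives
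$$X(n,D)\le e^{2K}[u]_r\,e^{r|M|-\tau|D|}\sum_{\mathcal L}\prod_{b\in D'\setminus D}p(\ell_b),\qquad p(m)=e^{-\tau-\beta Am^2/2+(\beta+3)Km}.$$
Our choice of $A$ gives $(\beta+3)Km\le\beta Am^2/4+\tau/2$. Thus
$$\sum_mp(m)\le e^{-\tau/2}\sum_me^{-\beta Am^2/4}\le1$$
for large $K$, and (8) finishes the proof. ∎

From now on $K$ is fixed, and constants may depend on it.

### 4.3 The hierarchy estimate

**Proposition 7.** *There is $t_0>0$ such that, if $\alpha>0$ and $u\perp(\alpha-L)\mathcal C$, then $[u]_{2K}\le e^{1-t_0\alpha}\|u\|$.*

*Proof.* Fix $n\le M$. Put $k=|n|$, $D=D(M)$ and
$$X^*=\sup\{X(n',D):c\in\mathbb Z^d,\ n'\le M+\delta_c\}.$$

Let $G\in C_c^\infty(O_k)$ and $f=(\alpha-L_k)G$. By Lemma 3, $u\perp(\alpha-L)S^D(\theta_nG)$. Computing with (1), we get
$$(u,S^D(\theta_nf))=(u,S^DR_1)+(u,S^DR_2)+(u,S^DR_3),\tag{10}$$
where, with $(y,w)$ denoting a $(k+1)$-st particle,
$$R_1=G\sum_iv_i\cdot\nabla_{x_i}\theta_n,\qquad R_2=-\theta_n\,q_D(y)\sum_i\nabla\phi(x_i-y)\cdot\nabla_{v_i}G,\qquad R_3=\theta_nG\;w\cdot\nabla q_D(y).$$
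We bound $E_m=(n!)^{-1/2}|(u,S^DR_m)|$ by means of (6).

*Transport.* Let $n^{i,c}$ be obtained from $n$ by replacing $a_i$ with $c$. Then $n^{i,c}\le M+\delta_c$ and
$$R_1=\sum_i\sum_{|c-a_i|_\infty\le1}\theta_{n^{i,c}}\cdot\big[\theta_c(x_i)\,v_i\cdot\nabla\theta_{a_i}(x_i)\,G\big].$$
We have $n^{i,c}!/n!\le(n_c+1)/n_{a_i}$, and these ratios sum over $(i,c)$ to at most $2\cdot3^dk$. By Cauchy–Schwarz,
$$E_1\le CX^*\sqrt k\,\big\||v|G\big\|.$$

*Forces.* Write
$$R_2=-\sum_i\sum_{c\notin D}\theta_{n+\delta_c}\cdot\big[\theta_c(y)\nabla\phi(x_i-y)\cdot\nabla_{v_i}G\big].$$
Lemma 3(a) allows us to pair with $u$ term by term. For $c\notin D$ we have $n_c\le K$, and $\sum_{j\ne i}\phi(x_j-y)\ge-K$ on $\Omega_{n+\delta_c}$. So the norm of the bracket in $L^2(\Omega_{n+\delta_c},\pi_{k+1})$ is at most $e^{\beta K/2}J(a_i-c)\|\nabla_{v_i}G\|$, where
$$J(b)^2=\int_{b+(-2,2)^d}|\nabla\phi|^2e^{-\beta\phi}dx.$$
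By (A2), $J$ is summable. Hence
$$E_2\le CX^*\sqrt k\,\|\nabla_vG\|.$$

*Flux into the halo.* Let $\partial D$ be the set of $c\notin D$ at sup-distance one from $D$. The gradient $\nabla q_D$ vanishes outside $\bigcup_{b\in D}B_b$, and on that union it equals $\sum_{c\in\partial D}2\theta_c\nabla\theta_c$. Thus $R_3=\sum_{c\in\partial D}\theta_{n+\delta_c}G_c$ with $|G_c|\le C|w||G|$.

Again $n_c\le K$, and the added particle has total interaction at least $-K$. So $G_c$ has norm at most $C\|G\|$ on $\Omega_{n+\delta_c}$. Since $|\partial D|\le3^d|D|\le C|M|$,
$$E_3\le CX^*|M|\,\|G\|.$$

*Iteration.* Insert these bounds in (10). The estimates and the density statement of Lemma 4, together with $k\le|M|$, give
$$X(n,D(M))\le C\Big(\sqrt{|M|/\alpha}+|M|/\alpha\Big)X^*.$$
By Lemma 6(b), for $r\in[K,2K]$ and $\delta>0$,
$$[u]_{r+\delta}\le C\sup_{m\ge0}\Big(\sqrt{m/\alpha}+m/\alpha\Big)e^{-\delta m}\,[u]_r\le C\Big(\frac1{\sqrt{\alpha\delta}}+\frac1{\alpha\delta}\Big)[u]_r .$$
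Take $\delta=C_*/\alpha$, with $C_*$ so large that the factor in front of $[u]_r$ is at most $e^{-1}$. Iterate $\lfloor K\alpha/C_*\rfloor$ times, starting from (7). The claim follows with $t_0=K/C_*$. ∎

### 4.4 Proof of Theorem 1(a)

We use two classical facts.

- A densely defined dissipative operator on a Hilbert space has an extension that generates a contraction semigroup [Ph].
- If $g$ is continuous on $[0,T]$ and $\int_0^Te^{\alpha s}g(s)\,ds$ stays bounded as $\alpha\to+\infty$, then $g=0$ [Pa, Ch. 4, Lemma 1.1].

Let $(\widetilde T_t)$ be a contraction semigroup generated by an extension of $L$. Suppose $u\perp(1-L)\mathcal C$. For $\alpha\ge2$ set
$$u_\alpha=\int_0^\infty e^{-\alpha t}\big(e^tu-\widetilde T_t^*u\big)\,dt.$$
Then $\|u_\alpha\|\le2\|u\|$, and $(u_\alpha,(\alpha-L)F)=(u,F)-(u,F)=0$ for $F\in\mathcal C$.

Let $\Phi$ lie in the range of some $I_{n,D(M)}$ with $n\le M$, and put $g(t)=(e^tu-\widetilde T_t^*u,\Phi)$. Proposition 7 gives
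$$\int_0^\infty e^{-\alpha t}g(t)\,dt=(u_\alpha,\Phi)=O(e^{-t_0\alpha}).$$
The integral over $[t_0,\infty)$ is also $O(e^{-t_0\alpha})$. So $\int_0^{t_0}e^{\alpha s}g(t_0-s)\,ds$ is bounded, and hence $g(t_0)=0$.

By Lemma 6(a), $e^{t_0}u=\widetilde T_{t_0}^*u$. Since $\widetilde T_{t_0}^*$ is a contraction, $u=0$. Thus $(1-L)\mathcal C$ is dense, and $\bar L$ generates a contraction semigroup $(T_t)$ by the Lumer–Phillips theorem.

For smooth convex $\omega$, applying (I) to $\omega(F)$ gives $(LF,\omega'(F))\le0$. By approximation, $(\bar LF,F^+)\le0$ on $D(\bar L)$. Hence $(\alpha-\bar L)F\le0$ implies $F^+=0$, so the resolvents and $T_t$ preserve positivity. Finally, $L1=0$ gives $T_t1=1$, and (I) gives invariance of $\mu$. ∎

## 5. Proof of Theorem 1(b)

**Uniqueness.** Let $P$ be a solution in the stated class. Let $Z$ be bounded and measurable with respect to the path up to time $s$. For $t\ge s$, let $u_t$ be the $\mu$-density of the signed measure $E_P[Z;\gamma_t\in\cdot\,]$.

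Then $u_t$ is locally bounded and weakly continuous in $L^2(\mu)$, and
$$(u_t,F)-(u_s,F)=\int_s^t(u_r,\bar LF)\,dr$$
for $F\in\mathcal C$. By part (a), this extends to $F\in D(\bar L)$. For such $F$, the function $r\mapsto(u_r,T_{t-r}F)$ has derivative zero. Therefore
$$E_P[ZF(\gamma_t)]=E_P[Z\,T_{t-s}F(\gamma_s)].$$
This is the Markov property, and it determines $P$ from its initial law.

**Existence.** Since $\Gamma$ is Polish, Kolmogorov's extension theorem gives a stationary Markov process with marginal $\mu$ and semigroup $(T_t)$. We show that it has a continuous modification.

Let $F\in\mathcal C$ and $\Delta_t=F(\gamma_t)-F(\gamma_0)$. For polynomials $\omega$, and then for smooth $\omega$ by approximation,
$$E\,\omega(\Delta_t)=\omega(0)+\int_0^tE\big[\omega'(\Delta_s)LF(\gamma_s)+\nu\,\omega''(\Delta_s)|\nabla_vF|^2(\gamma_s)\big]ds.$$
Take $\omega(s)=s^4/(1+s^4)$, for which $|\omega'|+|\omega''|\le C\sqrt\omega$. Cauchy–Schwarz and a supremum over $[0,t]$ give
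$$E\,(|\Delta_t|\wedge1)^4\le C\big(\|LF\|_2+\|\nabla_vF\|_4^2\big)^2t^2.\tag{11}$$
By Fatou's lemma, a bound $C_Ft^2$ passes to almost sure limits along which these two norms stay bounded.

Adapting the metric of [CG, §2], let $(F_i)$ enumerate the following continuous functions on $\Gamma$:

1. $\langle f,\gamma\rangle$, for $f$ in a countable subset of $C_c^\infty(\mathbb R^{2d})$ that determines vague convergence;
2. $\sum_{z\in\gamma}\theta_b(x)^2(1+|v|^2)^{1/2}$, for $b\in\mathbb Z^d$;
3. $\sum^{\ne}\theta_b(x)^2\theta_c(y)^2/|x-y|$, for $b,c\in\mathbb Z^d$.

Each satisfies a bound $C_it^2$ in (11). For the second family, cut off large velocities and use Lemma 3(a). For the third, replace $|x-y|$ by $(|x-y|^2+1/m)^{1/2}$ and use Lemma 3(b). The images of these approximants under $L$ are bounded by
$$C\sum\nolimits^{\ne}_{x,y\in\Lambda}|v|\,(1+|x-y|^{-2})$$
for a fixed cube $\Lambda$. This lies in $L^2(\mu)$ by the proof of Lemma 3(a), since $|x|^{-4}e^{-\beta\phi(x)}$ is bounded near $0$.

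Suppose all $F_i$ converge along a sequence of configurations. Then particle numbers, speeds and inverse distances stay bounded in each bounded region, and the sequence converges in $\Gamma$. Hence
$$\varrho(\gamma,\gamma')=\sum_ic_i\big(|F_i(\gamma)-F_i(\gamma')|\wedge1\big)$$
is a complete compatible metric for any summable $c_i>0$.

If the $c_i$ decrease fast enough, Minkowski's inequality gives $E\varrho(\gamma_t,\gamma_s)^4\le C|t-s|^2$. The Kolmogorov–Chentsov theorem yields a continuous modification. Its law $P_\mu$ is a martingale solution, since $\mathcal C\subset D(\bar L)$.

For general $p$, the law $p(\gamma_0)P_\mu$ is a solution with marginal densities $T_t^*p$. ∎

## 6. Proof of Theorem 2

Let $P_j\to P$ along a subsequence, and let $\mu$ be the initial law of $P$. Let $\mu_j$, with expectation $\mathbb E_j$, be the canonical Gibbs measure on $\mathbb T_j=(-\lambda_j,\lambda_j]^d$, regarded as a measure on $\Gamma$. We use the following results of [CG, Theorem 3.15, Lemma 3.24, Remark 3.27].

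- The $\mu_j$ with $j$ large, and $\mu$, satisfy (R) with a common constant $\xi$.
- $\mathbb E_j\Phi\to\mathbb E\Phi$ whenever $\Phi$ is measurable, depends only on the particles in a cube $\Lambda$, and satisfies $|\Phi|\le C^{1+N_\Lambda}$. (Lemma 3.24 is stated for sums $\sum_{\eta\subset\gamma}f(\eta)$. Möbius inversion puts $\Phi$ in that form.)

We prove (G) with the Dobrushin–Minlos insertion argument, as used in [CG, Lemma 3.10]. Let $U_j$ and $W_j$ be the energies for the periodized potential, and let $Z_j=\int e^{-\beta U_j}d\sigma^{\otimes N_j}$, with positions in $\mathbb T_j$.

Choose $r_0>0$ with $(\rho+1)(2r_0)^d\le\frac14$, and put $I_0=\int_{|x|_\infty>r_0}|\phi|\,dx$. Fix a cube $\Lambda$, let $j$ be large, and let $\eta$ be any configuration of $N_j-1$ particles.

The points of $\mathbb T_j\setminus\Lambda$ at periodic sup-distance more than $r_0$ from $\eta$ have volume at least $|\mathbb T_j|/2$. The integral of $|W_j(\cdot|\eta)|$ over these points is at most $N_jI_0$. By Jensen's inequality,
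$$\int_{\mathbb T_j\setminus\Lambda}e^{-\beta W_j(y|\eta)}dy\ge c\,|\mathbb T_j|,\qquad c=\tfrac12e^{-2\beta(\rho+1)I_0}.$$

Let $\Psi(z,\gamma)\ge0$ be bounded, vanish for $x\notin\Lambda$, and depend only on the particles of $\gamma$ in $\Lambda$. Adding a particle outside $\Lambda$ does not change $\Psi$. Therefore
$$\begin{aligned}\mathbb E_j\sum_{z\in\gamma}\Psi(z,\gamma\setminus z)\,e^{\beta W_j(x|\gamma\setminus z)}&=\frac{N_j}{Z_j}\iint\Psi(z,\eta)\,e^{-\beta U_j(\eta)}\,\sigma^{\otimes(N_j-1)}(d\eta)\,\sigma(dz)\\&\le\frac{N_j}{c|\mathbb T_j|}\int\mathbb E_j\Psi(z,\gamma)\,\sigma(dz).\end{aligned}$$

To pass to the limit, first replace $e^{\beta s}$ on the left by the smaller, bounded, Lipschitz function $e^{\beta(s\wedge m)}$. Then replace $W_j$ by the $\phi$-interaction with the particles in a large cube $\Lambda'\supset\Lambda$. Once $\Lambda'\subset\mathbb T_j$, (R) and unfolding of the periodic sum bound the error by
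$$C_m\|\Psi\|_\infty\,\xi^2\int_\Lambda\int_{\mathbb R^d\setminus\Lambda'}|\phi(x-y)|\,dy\,dx.$$
The same bound holds for $\mu$ and $W$. Let $j\to\infty$, then $\Lambda'\uparrow\mathbb R^d$, then $m\to\infty$. We obtain
$$\mathbb E\sum_{z\in\gamma}\Psi(z,\gamma\setminus z)\,e^{\beta W(x|\gamma\setminus z)}\le\frac\rho c\int\mathbb E\Psi(z,\gamma)\,\sigma(dz).$$
Since $c$ does not depend on $\Lambda$, the monotone class theorem extends this to all $\Psi\ge0$. Replacing $\Psi$ by $\Psi e^{-\beta W}$ gives (G) with $\zeta=\rho/c$.

By Theorem A, $P$ is a stationary martingale solution, which gives (I). So $\mu$ is admissible, and $P=P_\mu$ by Theorem 1. Together with tightness, this proves the statement on subsequences.

Finally, let $\lambda_j=j+\frac12$ and $0<\rho\le1$. By Theorem A, $\mu$ is a tempered Gibbs measure of density $\rho$. Its activity is at most $\rho/c$, and $c$ can be chosen independently of $\rho\le1$. At small activity $\zeta$ the tempered Gibbs measure is unique, and its density is an analytic function $\zeta+O(\zeta^2)$ ([Ru70, §5], [Ru69, §4.2]). So for small $\rho$, the density determines $\mu$, and the whole sequence converges. ∎

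## 7. Proof of Theorem 3

Let $\mu$ be a tempered Gibbs measure, so that (G) and (3) are equalities.

**Admissibility.** The function $e^{-\beta\phi}$ is bounded. It lies in $H^1_{\rm loc}(\mathbb R^d)$, being the limit there of the locally Lipschitz functions $(e^{-\beta\phi}-\delta)^+$.

By (R), (A1) and (A2), for a.e. $\gamma$ the tail of the series $W(\cdot|\gamma)$ converges uniformly and in $H^1$ on each cube. So $e^{-\beta W(\cdot|\gamma)}\in H^1_{\rm loc}$, with gradient $-\beta e^{-\beta W}\nabla W$.

For $F\in\mathcal C$, put $f_\gamma(z)=F(\gamma\cup z)-F(\gamma)$. It has bounded derivatives and spatially bounded support. A tail event $A$ is unaffected by adding a particle. Hence
$$\mathbb E[\mathbf 1_ALF]=\zeta\,\mathbb E\Big[\mathbf 1_A\int e^{-\beta W}\big(\nu\Delta_v-\kappa v\cdot\nabla_v+v\cdot\nabla_x-\nabla W\cdot\nabla_v\big)f_\gamma\,d\sigma\Big]=0,\tag{12}$$
by integration by parts. Taking $A=\Gamma$ gives (I).

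**Weak convergence.** Let $\Pi$ be conditional expectation given all positions. By (4) and the Gaussian Poincaré inequality,
$$\kappa\|(1-\Pi)f\|^2\le-(\bar Lf,f),\qquad f\in D(\bar L).\tag{13}$$

Let $f\in D(\bar L^2)$. The functions $t\mapsto(1-\Pi)T_tf$ and $t\mapsto(1-\Pi)T_t\bar Lf$ are Lipschitz, and by (13) they are square integrable. So both tend to zero. Every weak limit point $g$ of $T_tf$ therefore lies in $D(\bar L)$ and satisfies $g=\Pi g$ and $\bar Lg=\Pi\bar Lg$.

If $F\in\mathcal C$ depends only on positions, polarizing (4) gives $(\bar Lg,F)=-(g,LF)$. This vanishes, because $LF$ is odd in the velocities. Hence $\bar Lg=0$.

A contraction and its adjoint have the same fixed vectors. So $g$ is the orthogonal projection of $f$ onto $\ker\bar L=\ker\bar L^*$. By density, $T_t$ converges weakly to this projection.

**The kernel.** By (12), $\ker\bar L$ contains $L^2(\mathcal T)$. Conversely, let $g\in\ker\bar L$. By (13), $g$ depends only on positions.

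We first show that moving particles does not change $g$. Use $(g,LS^qG)=0$ with $G=(e(x)\cdot v)\,\vartheta(v)$. Here $e$ is a $C_c^\infty$ vector field on $\mathbb R^{dk}$ supported off the diagonals, and $\vartheta\geq0$ is a nonzero radial $C_c^\infty$ function. Apply (3) and integrate out the velocities. The result is
$$\mathbb E\Big[\prod_{y\in\gamma}q(y)\int g(\gamma\cup x)\operatorname{div}(p_\gamma e)(x)\,dx\Big]=0,\qquad p_\gamma(x)=e^{-\beta U(x)-\beta\sum_iW(x_i|\gamma)}.$$
The products $\prod q(y)$ form a multiplicative class generating the $\sigma$-field of the positions. So the inner integral vanishes for a.e. $\gamma$, simultaneously for a countable dense set of fields $e$.

Let $\Lambda$ be an open cube containing no particle of $\gamma$. On $\Lambda^k$ minus the diagonals, $p_\gamma$ is continuous, positive and in $H^1_{\rm loc}$, and $g(\gamma\cup\cdot)\in L^2_{\rm loc}$. By approximation we may replace $e$ by $e/p_\gamma$. So $g(\gamma\cup\cdot)$ has zero weak gradient there. Being symmetric, it is constant, also when $d=1$.

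By (3), $g$ is thus almost surely a function of $N_\Lambda$ and the configuration outside $\Lambda$, for each cube $\Lambda$. Equality in (G) then gives a function $g_1$ with $g(\gamma\cup z)=g_1(\gamma)$ for $\sigma\otimes\mu$-a.e. $(z,\gamma)$.

It remains to show $g_1=g$. Put $Z_b=\int_{Q_b}e^{-\beta W(x|\gamma)}dx$. For $\Phi\in\mathcal C$ and $|b|$ large,
$$\zeta\,\mathbb E\big[Z_b|g_1-\Phi|\big]=\mathbb E\big[N_{Q_b}|g-\Phi|\big]\le C\|g-\Phi\|.$$
The family $(1/Z_b)$ is tight. Indeed, by (A1), an upper bound on $\sum_cN_{Q_c}(1+|c-b|)^{-d-\varepsilon_0}$ gives a positive lower bound on $Z_b$, and this sum has expectation bounded uniformly in $b$. Letting $\Phi\to g$ in $L^2(\mu)$, we conclude that $\Phi\to g_1$ in probability. So $g_1=g$.

By (3), removing finitely many particles almost surely leaves $g$ unchanged. Hence $g$ has a $\mathcal T$-measurable version, and $\ker\bar L=L^2(\mathcal T)$.

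The statements on ergodicity and mixing now follow from the Markov property. ∎
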